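\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Largest gaps in Gaussian zeros: a short proof]{A short proof of the Poisson approximation for the largest gaps between Gaussian zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Muirhead proved that the largest gaps between the zeros of a smooth stationary Gaussian process with polynomially decaying correlations have a Poisson limit. We give a short proof that uses only textbook tools. Its main step is an elementary splitting inequality for Lipschitz functionals, which yields both the independence of distant gaps and the absence of clustering. No sharp asymptotics for persistence probabilities are needed. The proof also removes several hypotheses, and covers the decay exponent $\alpha=1$, which had been left open.
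\end{abstract}

\maketitle

\section{Introduction}

Consider a non-zero centred stationary Gaussian process $f$ on $\R$ (an SGP) with smooth paths and covariance $K(x)=\E[f(0)f(x)]$. Its zeros cut the line into gaps, and this paper concerns the longest gaps that start in $[0,R]$. Long gaps are rare, so if $f$ decorrelates one expects them to occur like the points of a Poisson process.

\smallskip
Limit theorems of this kind are known for runs in coin tossing \cite{gsw86}, for the largest gaps between eigenvalues of the CUE and GUE \cite{fw25}, and for the \emph{smallest} gaps between zeros of an SGP \cite{fgy24}. The largest gaps of an SGP were treated by Feng and Muirhead \cite{fm26}, who allow polynomial decay of $K$ with an arbitrarily small exponent. Their proof, the only one we know of, combines a covariance formula for topological events \cite{bmr20}, estimates for the process pinned at two points, higher-order Kac--Rice formulae, the sharp persistence asymptotics of \cite{ffm25,ffm26}, a sprinkled decoupling inequality \cite{mui23}, and factorial moments of all orders. Several steps are carried out twice, for fast and for slow decay.

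\smallskip
Here we give a proof that needs none of these. Fast and slow decay are distinguished in one elementary computation only, and no moment beyond the second appears.

\subsection{Main result}
We keep the notation of \cite{fm26}. Write $(z_i)_{i\in\Z}$ for the zeros of $f$ in increasing order, and $\calG_I$ for the event that $f$ has no zero in $I$. Put
\[ G(r)=\P[\calG_{[0,r]}],\qquad \lambda(r)=-G'(r),\qquad \theta(r)=-\log\lambda(r) \]
(Lemma \ref{l:lambda} shows that these make sense). The rescaled gaps form the point process
\[ \Psi_R=\sum_{i:\,z_i\in[0,R]}\delta_{(z_i/R,\ \theta(z_{i+1}-z_i)-\log R)} \]
on $[0,1]\times(-\infty,\infty]$. In this space the sets $[0,1]\times[y,\infty]$ are compact.

\begin{definition}\label{d:pa}
The \emph{Poisson approximation} holds if, as $R\to\infty$, $\Psi_R$ converges in law for the vague topology to the Poisson process on $[0,1]\times(-\infty,\infty]$ of intensity $\mu=dx\otimes e^{-y}dy$.
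\end{definition}

\begin{theorem}\label{t:main}
The Poisson approximation holds for every SGP with $C^1$ paths that satisfies one of the following as $x\to\infty$:
\begin{enumerate}
\item $K(x)=O(x^{-\alpha})$ for some $\alpha>1$, and $\int K\neq0$;
\item $x^{\alpha}K(x)\to c_0\in(0,\infty)$ for some $\alpha\in(0,1]$.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{fm26}. There $f$ is $C^2$ and has a spectral density, and there are two cases. In the first, $K$ decays faster than every power and $\int K\ne0$, so (1) holds. In the second, $K$ is asymptotic to a power $x^{-\alpha}$ with $\alpha\ne1$, $K>0$, and $K'/K$ is bounded, so (1) holds if $\alpha>1$ and (2) holds if $\alpha<1$. The case $\alpha=1$ was predicted in \cite{fm26}.

\subsection{Sketch of proof and outline}
As in \cite{fm26}, we must show that distant long gaps split and that long gaps do not cluster. The process is positive on some interval of length $r$ starting in $J$ exactly when
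\[ m=\max_{x\in J}\ \min_{[x,x+r]}f>0 . \]
We replace the indicator of this event by the weight $e^{a\min\{m,0\}}$.

\smallskip
Section \ref{s:split} contains two facts about such weights. First, their logarithms are Lipschitz in the supremum norm. Gaussian interpolation then shows that two weights, with parameters $a,a'$ and cross-covariances at most $\kappa$ in modulus, split up to a factor $e^{\pm\kappa aa'}$. Second, by the Cameron--Martin formula, the replacement multiplies the mean by at most $a/(a-a_0)$, for an explicit $a_0$ that is polynomial in $r$. For distant gaps there is room to take $a_0\ll a\ll\kappa^{-1/2}$.

\smallskip
In Section \ref{s:clus} the same two facts rule out clustering. Taking $a$ just above $a_0$ shows, in effect, that a long gap raises the process on a nearby interval by at most $\kappa a$. This turns out to be less than $\tau\sqrt{2\log r}$ for some $\tau<1$, which is too little to keep the process from vanishing there. Section \ref{s:pois} concludes with a block argument, and Section \ref{s:prelim} collects the preliminaries.

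\smallskip
Several ideas are borrowed. In \cite{fm26}, building on \cite{mm25}, splitting is also derived from a differential inequality along an interpolation, with the help of a Cameron--Martin shift; our weights make such an inequality automatic. Encoding a monotone event by a Lipschitz threshold, whose covariances are bounded by $\kappa$, is the method of \cite{mui23}. Proposition \ref{p:split} is a multiplicative variant of that bound, and its proof resembles the interpolation proof of Gaussian concentration \cite[Section 1.3]{tal11}. Bounding persistence from below by lifting the process to a height of order $\sqrt{\log r}$ is standard in the study of entropic repulsion \cite{bdz95,ffm26}, and bounding it from above by Slepian's lemma goes back at least to \cite{nr62}. The block argument follows Leadbetter's scheme of conditions $D$ and $D'$ \cite{llr83}.

\subsection{Remarks on the assumptions}
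Let $\bar K(s)=\sup_{|x|\ge s}|K(x)|$. The assumptions on $K$ are used only through Lemma \ref{l:lift} and the bound
\begin{equation}\label{e:decay}
\bar K(s)\le Cs^{-\alpha},\qquad s\ge1 .
\end{equation}
We do not address the conjecture of \cite{fm26} on logarithmic decay. Nor do we reprove the asymptotics of $\theta$, which are a separate result of \cite{fm26} and do rest on \cite{ffm25,ffm26}.

\section{Preliminaries}\label{s:prelim}

From now on $f$ satisfies the assumptions of Theorem \ref{t:main}, and is normalised so that $K(0)=1$. Constants $c,C>0$ depend only on the law of $f$ and may vary between occurrences. To a large gap length $r$ we always associate
\[ b=r/8\qquad\text{and}\qquad \ell=\sqrt{2\log r}. \]

\subsection{Classical tools}
We quote the following five results, and prove everything else.

\smallskip\noindent\emph{Rice's formula} \cite[Chapter 3]{aw09}. The mean number of solutions of $f(x)=u$ in $[0,L]$ is $\pi^{-1}\sqrt{-K''(0)}\,Le^{-u^2/2}<\infty$.

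\smallskip\noindent\emph{Slepian's lemma} \cite[Section 7.2]{ver18}. If centred Gaussian vectors $X,Y$ have the same variances and $\E[X_iX_j]\le\E[Y_iY_j]$ for all $i,j$, then $\P[\min_iX_i>u]\le\P[\min_iY_i>u]$ for all $u$.

\smallskip\noindent\emph{Gaussian interpolation} \cite[Section 7.2]{ver18}. Let $X,X'$ be independent centred Gaussian vectors with covariances $\Sigma,\Sigma'$, and let $X^t=\sqrt t\,X+\sqrt{1-t}\,X'$. If $F$ is smooth, and bounded together with its first and second derivatives, then for $0<t<1$
\[ \frac{d}{dt}\E[F(X^t)]=\frac12\sum_{x,y}(\Sigma_{xy}-\Sigma'_{xy})\,\E[\partial_x\partial_yF(X^t)]. \]

\noindent\emph{The Cameron--Martin formula} \cite[Theorem 14.1]{jan97}. Let $H$ be the space of functions $h(x)=\E[Wf(x)]$, with $W$ in the $L^2$-closed linear span of the values of $f$, normed by $\|h\|^2=\E[W^2]$. For every Borel set $A\subseteq C(\R)$,
\[ \P[f+h\in A]=\E\big[\id_{f\in A}\,e^{W-\|h\|^2/2}\big]. \]

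\noindent\emph{Kallenberg's criterion} \cite[Proposition 3.22]{res87}. The Poisson approximation holds provided that $\E[\Psi_R(U)]\to\mu(U)$ and $\P[\Psi_R(U)=0]\to e^{-\mu(U)}$ for every finite union $U$ of relatively compact rectangles in $[0,1]\times(-\infty,\infty]$.

\subsection{Shifts and minima}

\begin{lemma}[Cost of a shift]\label{l:shift}
For every $h\in H$ and every Borel set $A\subseteq C(\R)$,
\[ \sqrt{-2\log\P[f\in A]}\le\sqrt{-2\log\P[f+h\in A]}+\|h\|. \]
\end{lemma}
\begin{proof}
Call the left side $t$. If $t=\infty$ then $\P[f+h\in A]=0$ by the Cameron--Martin formula, so we may assume $0<\|h\|<t<\infty$. The same formula and H\"older's inequality with exponent $q=t/\|h\|$ give
\[ \P[f+h\in A]\le\P[f\in A]^{1-1/q}\,e^{(q-1)\|h\|^2/2}=e^{-(t-\|h\|)^2/2}.\qedhere \]
\end{proof}

\begin{lemma}[Lifting function]\label{l:lift}
There is $\rho\in(0,1)$ such that, for all large $L$, some $h\in H$ satisfies
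\[ h\ge1\ \text{on }[0,L],\qquad \|h\|^2\le CL,\qquad \bar K(2L/3)\,\|h\|^2\le\rho. \]
\end{lemma}
\begin{proof}
For an interval $J$, the variable $W=\int_Jf$ corresponds to $k(x)=\int_JK(x-y)\,dy$, and $\|k\|^2=\int_Jk$. We take $h=k/\min_{[0,L]}k$, with $J$ chosen as follows.

If $\alpha>1$, let $J=[-L,2L]$. Uniformly on $[0,L]$ we have $k\to\int K$. This limit is positive, being non-zero and equal to $\lim_{L\to\infty} L^{-1}\mathrm{Var}[\int_0^Lf]$. Also $\|k\|^2=O(L)$, so $\|h\|^2=O(L)$. If $\alpha=1$, the same $J$ gives $k\sim2c_0\log L$ uniformly on $[0,L]$ and $\|k\|^2=O(L\log L)$, so $\|h\|^2=O(L/\log L)$. In both cases $\bar K(2L/3)\|h\|^2\to0$.

If $\alpha<1$, let $J=[0,L]$. Uniformly on $J$,
\[ k(x)=\frac{c_0}{1-\alpha}\big(x^{1-\alpha}+(L-x)^{1-\alpha}\big)+o(L^{1-\alpha}). \]
Hence $\min_Jk\sim\frac{c_0}{1-\alpha}L^{1-\alpha}$ and $\|k\|^2\sim\frac{2c_0}{(1-\alpha)(2-\alpha)}L^{2-\alpha}$, so that $\|h\|^2\sim\frac{2-2\alpha}{c_0(2-\alpha)}L^\alpha$. It follows that
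\[ \bar K(2L/3)\,\|h\|^2\to\Big(\frac32\Big)^{\alpha}\,\frac{2-2\alpha}{2-\alpha}\le\Big(1+\frac\alpha2\Big)\Big(1-\frac\alpha2\Big)<1.\qedhere \]
\end{proof}

\begin{lemma}[Size of the minimum]\label{l:min}
\leavevmode
\begin{enumerate}
\item As $r\to\infty$, $\P[\min_{[0,r]}f>-\ell-1]\to1$.
\item For each $\tau\in(0,1)$ there is $\eta>0$ such that $\P[\min_{[0,b]}f>-\tau\ell]\le e^{-r^\eta}$ for large $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Rice's formula, the complement has probability at most $\P[f(0)\le-\ell-1]+Cre^{-(\ell+1)^2/2}$, which tends to zero.

(2) Let $\eps=(1-\tau^2)/2$, and take $n=\lceil br^{-\eps}\rceil$ points of $[0,b]$ spaced $r^\eps$ apart. By \eqref{e:decay} the values of $f$ at these points have correlations at most $\kappa=Cr^{-\alpha\eps}$. Compare them by Slepian's lemma with $(\sqrt\kappa\,\xi_0+\sqrt{1-\kappa}\,\xi_i)_{1\le i\le n}$, where the $\xi_i$ are independent standard normals. This bounds the probability by
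\[ \P[\sqrt\kappa\,\xi_0>1]+\P[\sqrt{1-\kappa}\,\xi_1>-\tau\ell-1]^n\le e^{-1/(2\kappa)}+\exp\big(-nr^{-\tau^2+o(1)}\big). \]
Since $nr^{-\tau^2}\ge r^{\eps}/8$, any positive $\eta<\eps\min\{\alpha,1\}$ will do.
\end{proof}

\subsection{The intensity of long gaps}
Let $N(J,r)$ be the number of $i$ with $z_i\in J$ and $z_{i+1}-z_i>r$.

\begin{lemma}\label{l:lambda}
Almost surely the zero set is locally finite and unbounded in both directions. The function $G$ is $C^1$ on $(0,\infty)$, the function $\lambda=-G'$ is positive and non-increasing, and $\E[N(J,r)]=|J|\lambda(r)$ for every bounded interval $J$. For large $r$, both $G(r)$ and $\lambda(r)$ are at most $e^{-r^c}$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:min}(2) and symmetry, for large $r$
\begin{equation}\label{e:G}
G(r)\le G(r-1)\le G(b)\le e^{-r^c}.
\end{equation}
So the zeros are unbounded in both directions, and they have finite intensity by Rice's formula. By stationarity, the mean measure of $\sum_i\delta_{(z_i,\,z_{i+1}-z_i)}$ is $dx\otimes\nu$ for a finite measure $\nu$ on $(0,\infty)$. The indicator of $\calG_{[0,r]}$ counts the $i$ with $z_i<0$ and $z_{i+1}-z_i>r-z_i$. Taking means gives the Palm--Khinchin identity
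\[ G(r)=\int_r^\infty\nu((s,\infty))\,ds. \]

We show by Bulinskaya's argument that $\nu$ has no atoms. Fix $r>0$. Then $|K(r)|<1$, since otherwise $|K(jr)|=1$ for all integers $j$. Thus $(f(0),f(r))$ has a bounded density. Suppose that $|f'|\le D$ on $[0,r+1]$ and that $f(z)=f(z+r)=0$ for some $z\in[0,1]$. Then for each $n$ there is $j\in\{1,\dots,n\}$ such that $|f(j/n)|$ and $|f(j/n+r)|$ are at most $D/n$. This has probability $O(1/n)$. Letting $n\to\infty$ and then $D\to\infty$ gives $\nu(\{r\})=0$.

Hence $G$ is $C^1$ and $\lambda(r)=\nu((r,\infty))$, which gives the formula for $\E[N(J,r)]$. As $\lambda$ is non-increasing, $\lambda(r)\le G(r-1)$, and \eqref{e:G} applies. Finally, with $h$ from Lemma \ref{l:lift} and $u$ large, $f+uh$ is positive on $[0,L]$ with positive probability. By Lemma \ref{l:shift} so is $f$. Thus $G$ never vanishes, and so neither does $\lambda$.
\end{proof}

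\section{Splitting with exponential weights}\label{s:split}

For a compact interval $J$ and a sign $\sigma\in\{-,+\}$ define
\[ m^\sigma(J,r)=\max_{x\in J}\ \min_{y\in[x,x+r]}\sigma f(y)\qquad\text{and}\qquad M(J,r)=\max_\sigma m^\sigma(J,r). \]
These are $1$-Lipschitz functionals of the restriction of $f$ to $J+[0,r]$, for the supremum norm. We have $M(J,r)>0$ if and only if $f$ has no zero in $[x,x+r]$ for some $x\in J$. We abbreviate
\[ m=m^+([0,b],r)\qquad\text{and}\qquad p=\P[m>0]. \]
Note that $m$ depends only on $f|_{[0,9b]}$, and that $m^\sigma(J,r)$ has the law of $m$ whenever $|J|=b$. For $a>0$, our substitute for $\id_{u>0}$ is
\[ \psi_a(u)=e^{a\min\{u,0\}}\ge\id_{u>0}. \]
The first result of this section says that these weights split. The second bounds the cost of using them.

\begin{proposition}[Splitting]\label{p:split}
Let $D_1,\dots,D_n$ be compact intervals at mutual distance at least $s>0$. Let $T_i$ be a functional of $f|_{D_i}$ that is $1$-Lipschitz for the supremum norm, and let $a_i>0$. Then
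\[ \bigg|\log\frac{\E\big[\prod_i\psi_{a_i}(T_i)\big]}{\prod_i\E[\psi_{a_i}(T_i)]}\bigg|\le\bar K(s)\sum_{i<j}a_ia_j. \]
\end{proposition}

\begin{proposition}[Cost of the weight]\label{p:cost}
Let $\rho$ be as in Lemma \ref{l:lift}. For all large $r$ there is $a_0\in(0,r^2/2]$ such that $\bar K(6b)\,a_0\le\rho(\ell+2)$ and
\[ \E[\psi_a(m)]\le\frac{a}{a-a_0}\,p\qquad\text{for all }a>a_0. \]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:split}]
Write $\psi_{a_i}(T_i)=e^{V_i}$, so that $V_i$ is non-positive and $a_i$-Lipschitz. Replace $f|_{D_i}$ by its piecewise linear interpolation on a fine grid $S_i\subset D_i$, and mollify the resulting function on $\R^{S_i}$. Both properties of $V_i$ are preserved. By bounded convergence we may therefore assume that $V_i\le0$ is a smooth function of $f|_{S_i}$, with bounded second derivatives and $\sum_{x\in S_i}|\partial_xV_i|\le a_i$.

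Let $X$ be the restriction of $f$ to $\bigcup_iS_i$. Let $X'$ be independent of $X$ and consist of independent copies of the blocks $f|_{S_i}$. Put $F=\exp(\sum_iV_i)$ and $g(t)=\E[F(X^t)]$, so that the ratio in the statement is $g(1)/g(0)$. By Gaussian interpolation,
\[ g'(t)=\sum_{i<j}\ \sum_{x\in S_i,\,y\in S_j}K(x-y)\,\E\big[(F\,\partial_xV_i\,\partial_yV_j)(X^t)\big]. \]
Hence $|g'(t)|\le g(t)\,\bar K(s)\sum_{i<j}a_ia_j$, and we integrate $(\log g)'$ over $(0,1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cost}]
Take $h$ from Lemma \ref{l:lift} with $L=9b$, and set $a_0=(\ell+2)\|h\|^2$. The two bounds on $a_0$ follow from that lemma.

For $u\ge0$ let $t(u)=\sqrt{-2\log\P[m>-u]}$. Adding $uh$ to $f$ increases $m$ by at least $u$, so Lemma \ref{l:shift} gives
\[ t(0)\le t(u)+u\|h\|. \]
For large $r$ we have $t(\ell+1)\le1$ by Lemma \ref{l:min}(1), and $1\le h(0)\le\|h\|$ by the Cauchy--Schwarz inequality. Taking $u=\ell+1$ therefore shows that $t(0)\le(\ell+2)\|h\|$. In particular $p>0$, and for every $u\ge0$
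\[ \log\frac{\P[m>-u]}{p}=\frac{t(0)^2-t(u)^2}{2}\le t(0)\big(t(0)-t(u)\big)\le a_0u. \]
Consequently
\[ \E[\psi_a(m)]=\int_0^\infty ae^{-au}\,\P[m>-u]\,du\le\frac{a}{a-a_0}\,p.\qedhere \]
\end{proof}

\section{Absence of clustering}\label{s:clus}

We next show that, even given a long gap, the process is very likely to vanish in any prescribed interval of length $b$ that is not too close to it.

\begin{proposition}\label{p:clus}
For all large $r$, and every compact interval $I$ of length $b$ at distance at least $6b$ from $[0,9b]$,
\[ \P\big[\{m>0\}\cap\calG_I\big]\le e^{-r^c}p. \]
\end{proposition}

\begin{corollary}\label{c:clus}
For all large $r$:
\begin{enumerate}
\item $p\le16\,b\,\lambda(r)$.
\item If $J$ is a compact interval with $|J|\ge r$, then $N=N(J,r)$ satisfies
\[ \E[N(N-1)]\le C\,\E[N]^2+\E[N]/r. \]
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Proposition \ref{p:clus}]
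Fix $\gamma>1$ and $\tau<1$ with $\gamma\rho<\tau$, and take $\eta$ from Lemma \ref{l:min}(2). Set $a=\gamma a_0$ and $a'=r^{\eta/2}$. For large $r$,
\[ \bar K(6b)\,a\le\gamma\rho(\ell+2)\le\tau\ell-1. \]
Let $T=\min_I\sigma f$, for either sign $\sigma$. Distinguishing whether or not $T\le-\tau\ell$, we find $\E[\psi_{a'}(T)]\le e^{-a'\tau\ell}+e^{-r^\eta}$. Propositions \ref{p:split} and \ref{p:cost} now give
\begin{align*}
\P[m>0,\,T>0]\le\E[\psi_a(m)\psi_{a'}(T)]
&\le e^{a'(\tau\ell-1)}\,\frac{\gamma p}{\gamma-1}\,\big(e^{-a'\tau\ell}+e^{-r^\eta}\big)\\
&\le Cp\,\big(e^{-a'}+e^{a'\ell-r^\eta}\big).
\end{align*}
Since $a'\ell=o(r^\eta)$, summing over $\sigma$ proves the claim with any $c\in(0,\eta/2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:clus}]
(1) Let $I=[-7b,-6b]$. If $m>0$ and $f$ has a zero in $I$, then a gap longer than $r$ starts in $[-7b,b]$. So $p\le8b\lambda(r)+e^{-r^c}p$ by Lemma \ref{l:lambda} and Proposition \ref{p:clus}, and the claim follows.

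(2) By stationarity we may assume that $J$ starts at $0$. It is covered by the blocks $[jb,(j+1)b)$, $0\le j<n$, for some $n\le2|J|/b$. Let $B_j$ be the event that a gap longer than $r$ starts in block $j$. At most one such gap starts in each block, so
\[ \E[N(N-1)]\le2n\sum_{j=1}^{n-1}\P[B_0\cap B_j]. \]
Note that $B_j$ implies $m^\sigma([jb,(j+1)b],r)>0$ for some $\sigma$.

The event $B_0\cap B_j$ is empty for $1\le j<8$. For $j\ge8$, the event $B_j$ implies $\calG_I$ with $I=[(j+7)b,(j+8)b]$, which lies at distance $(j-2)b\ge6b$ from $[0,9b]$. By Proposition \ref{p:clus} and the symmetry $f\mapsto-f$,
\[ \P[B_0\cap B_j]\le2e^{-r^c}p\qquad\text{for all }j\ge1. \]

If $j\ge r^{4/\alpha}+9$, then $[0,9b]$ and $[jb,(j+9)b]$ are at distance at least $s=r^{4/\alpha}$, and $\bar K(s)\le Cr^{-4}$. Apply Propositions \ref{p:split} and \ref{p:cost} with $a_1=a_2=r^2\ge2a_0$ to each of the four pairs of signs. For these $j$ we obtain
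\[ \P[B_0\cap B_j]\le4e^{C}(2p)^2. \]
Altogether
\[ \E[N(N-1)]\le4(r^{4/\alpha}+9)e^{-r^c}\,np+C(np)^2, \]
and $np\le32|J|\lambda(r)=32\,\E[N]$ by (1).
\end{proof}

\section{Poisson approximation}\label{s:pois}

By Lemma \ref{l:lambda}, $\theta$ is finite, continuous and non-decreasing, and $\theta(r)\ge r^c$ for large $r$. For $y\ge\theta(1)-\log R$ we may therefore define
\[ r_y=\max\{r>0:\theta(r)\le y+\log R\}. \]
It satisfies
\begin{equation}\label{e:ry}
\lambda(r_y)=e^{-y}/R\qquad\text{and}\qquad\Psi_R\big(I\times(y,\infty]\big)=N(RI,r_y)
\end{equation}
for intervals $I\subseteq[0,1]$. For fixed $y$ we have $r_y\to\infty$ and $r_y=R^{o(1)}$ as $R\to\infty$. Taking means in \eqref{e:ry} shows that, for any fixed $y_0\in\R$ and all large $R$,
\begin{equation}\label{e:mean}
\text{the mean measure of $\Psi_R$ equals $\mu$ on $[0,1]\times(y_0,\infty]$.}
\end{equation}

\subsection{Reduction to block maxima}
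The theorem will follow from Corollary \ref{c:clus} and the asymptotic independence of the largest gaps in macroscopic blocks.

\begin{proposition}\label{p:ind}
Let $I_1,\dots,I_n\subseteq[0,1]$ be disjoint compact intervals of positive length. Let $Y_i$ be the largest second coordinate of a point of $\Psi_R$ in $I_i\times\R$, or $-\infty$ if there is none. Then for all $y_1,\dots,y_n\in\R$, as $R\to\infty$,
\[ \P[Y_i>y_i\ \text{for all }i]-\prod_i\P[Y_i>y_i]\to0. \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main} assuming Proposition \ref{p:ind}]
Let $U\subseteq[0,1]\times(y_0,\infty]$ be a finite union of rectangles. By \eqref{e:mean} and Kallenberg's criterion, it suffices to prove that $\P[\Psi_R(U)=0]\to e^{-\mu(U)}$. By \eqref{e:mean} we may also change $U$ by a $\mu$-null set, and so assume that each rectangle has the form $I\times(y,y']$ with $y'\le\infty$.

Fix $\delta\in(0,1)$. Choose disjoint compact intervals $I_1,\dots,I_n\subseteq[0,1]$, with lengths in $(0,\delta]$ and total length at least $1-\delta$, that avoid the endpoints of the bases of the rectangles. The part of $U$ above $I_i$ is then $I_i\times A_i$, where $A_i$ is a finite disjoint union of intervals $(y,y']$. Put
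\[ \mu_i=\mu(I_i\times A_i)\qquad\text{and}\qquad N_i=\Psi_R\big(I_i\times(y_0,\infty]\big). \]
Below, $\approx$ denotes equality up to an error $O(\delta)+o(1)$ as $R\to\infty$, where the constant in $O(\delta)$ depends only on $f$ and $y_0$. Considering the cases $N_i\le1$ and $N_i\ge2$ separately, we see that
\begin{equation}\label{e:one}
0\le\Psi_R(I_i\times A_i)-\id_{Y_i\in A_i}\le N_i(N_i-1).
\end{equation}
Since $\mu_i\le\E[N_i]=e^{-y_0}|I_i|$ and $\sum_i|I_i|^2\le\delta$, Corollary \ref{c:clus}(2) gives
\begin{equation}\label{e:two}
\sum_i\big(\E[N_i(N_i-1)]+\mu_i^2\big)\approx0.
\end{equation}
We claim that
\[ \P[\Psi_R(U)=0]\approx\P[Y_i\notin A_i\ \text{for all }i]\approx\prod_i\P[Y_i\notin A_i]\approx\prod_ie^{-\mu_i}\approx e^{-\mu(U)}. \]
The part of $U$ that lies above no $I_i$ has $\mu$-measure $O(\delta)$. This gives the last step and, together with \eqref{e:mean}--\eqref{e:two}, the first. For the second, write each $\id_{Y_i\notin A_i}$ as a fixed linear combination of $1$ and indicators $\id_{Y_i>y}$, expand the product, and apply Proposition \ref{p:ind} to subfamilies of $(I_i)$. For the third, take means in \eqref{e:one} to get
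\[ \big|\P[Y_i\notin A_i]-e^{-\mu_i}\big|\le\E[N_i(N_i-1)]+\mu_i^2, \]
and sum using \eqref{e:two}. Letting $R\to\infty$ and then $\delta\to0$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{p:ind}}
Let $a=R^{\alpha/3}$ and $M_i=M(RI_i,r_{y_i})$. The $M_i$ are $1$-Lipschitz functionals of $f$ on the intervals $RI_i+[0,r_{y_i}]$, whose mutual distances are of order $R$. Since $R^{-\alpha}a^2\to0$, Proposition \ref{p:split} and \eqref{e:decay} give
\[ \E\Big[\prod_i\psi_a(M_i)\Big]-\prod_i\E[\psi_a(M_i)]\to0. \]
All factors lie in $[0,1]$, so it remains to show that $\E|\psi_a(M_i)-\id_{Y_i>y_i}|\to0$ for each $i$. Fix $i$, and write $r=r_{y_i}$ and $J=RI_i=[v,w]$.

First we compare the events $\{M_i>0\}$ and $\{Y_i>y_i\}=\{N(J,r)\ge1\}$. Almost surely $f(w)\ne0$, and then the second implies the first. If the first occurs without the second, then $f$ has no zero in $[v,v+r]$. So the two events differ with probability at most $G(r)\to0$.

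Next we compare $\id_{M_i>0}$ with $\psi_a(M_i)$. For large $R$, the interval $J$ is a union of at most $2R/b$ compact intervals of length $b$, which may overlap. Hence $M_i$ is the maximum of at most $4R/b$ variables with the law of $m$, and in particular equals one of them. The function $\psi_a(u)-\id_{u>0}$ is non-negative, so Proposition \ref{p:cost}, Corollary \ref{c:clus}(1) and \eqref{e:ry} yield
\[ 0\le\E\big[\psi_a(M_i)-\id_{M_i>0}\big]\le\frac{4R}{b}\big(\E[\psi_a(m)]-p\big)\le64\,e^{-y_i}\,\frac{a_0}{a-a_0}. \]
This tends to zero because $a_0\le r^2=R^{o(1)}$. \qed

\end{document}
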